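\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The arithmetic mean of families with bounded unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F_0,\ldots,\F_s$ be non-empty families of $k$-subsets of $[n]$ such that $|A_0\cup\dots\cup A_s|\le q$ whenever $A_i\in\F_i$ for all $i$. We determine the maximum of $|\F_0|+\dots+|\F_s|$ for all $k$, $s$ and $q$, provided that $n\ge q+s$ or $n\ge 2k'+k$, where $k'=q-k$. In the language of intersections, this solves the sum problem for $r$-cross $t$-intersecting uniform families with $t\ge r-1$, for every ground set and every uniformity. The case $r=2$ is the theorem of Hilton--Milner and Wang--Zhang. For $n$ close to $q$, we prove an analogue of Frankl's conjecture on cross-union families: apart from at most three values of $s$, we decide whether $s+1$ copies of $\binom{[q]}{k}$ are optimal. The proofs rest on a coupling that expresses the sizes of the families as expected sizes of random H\!amming balls.
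\end{abstract}

\section{Introduction}

An intersection or union condition can be imposed on one family of sets, or across several families at once. In the second setting the basic question is how large the families can be in total. If a family may be empty, then the condition can be met vacuously, so one asks about non-empty families. The first theorem of this kind is due to Hilton and Milner.

\begin{theorem}[\cite{HM}]\label{thm:HM}
Let $n\ge 2k$, and let $\F_0,\F_1\subset\binom{[n]}{k}$ be non-empty. If every member of $\F_0$ meets every member of $\F_1$, then $|\F_0|+|\F_1|\le 1+\binom nk-\binom{n-k}{k}$.
\end{theorem}

Frankl and Tokushige~\cite{FT} extended this to two different uniformities. Wang and Zhang~\cite{WZ} extended it to cross $t$-intersecting pairs; see also~\cite{FK17}. Much less is known when the condition involves three or more families simultaneously. It is convenient to pass to complements and use the following notion of Frankl and Kupavskii~\cite{FK21}.

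\begin{definition}
Families $\F_0,\ldots,\F_s\subset\binom{[n]}k$ have the property $U(s+1,q)$ if $|A_0\cup\dots\cup A_s|\le q$ for all $A_0\in\F_0,\ldots,A_s\in\F_s$. We write $M(n,k,s,q)$ for the maximum of $\sum_{i=0}^s|\F_i|$ over non-empty families with this property.
\end{definition}

To exclude trivial cases, we assume throughout that
\[
s\ge1\qquad\text{and}\qquad 1\le k\le q<\min\{n,(s+1)k\}.
\]
The property says that the families of complements are $r$-cross $t$-intersecting, with $r=s+1$ and $t=n-q$. For $q=n-1$ the families are called \emph{cross-union}. For $q=(s+1)k-1$ the property forbids a rainbow matching, which is the setting of the Erd\H{o}s matching conjecture~\cite{Erdos}. The natural constructions are concentric Hamming balls.

\begin{example}\label{ex:balls}
For $m\ge k$ and $b\ge0$, let
\[
\B(m,b)=\Big\{A\in\binom{[n]}{k}:\ |A\setminus[m]|\le b\Big\}.
\]
If $m+b_0+\dots+b_s=q$, then $\B(m,b_0),\ldots,\B(m,b_s)$ are non-empty and have the property $U(s+1,q)$. Note that $\B(k,0)=\{[k]\}$, $\B(k,k)=\binom{[n]}k$ and $\B(q,0)=\binom{[q]}k$.
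\end{example}

For $s\ge2$, the closest earlier results concern three special ranges of $q$. Gupta, Mogge, Piga and Sch\"ulke~\cite{GMPS} determined $M(n,k,s,q)$ in a range contained in $q\le 2k$, where at most one radius $b_i$ needs to be positive. For $q=n-1$, Cambie, Kim, Liu and Tran~\cite{CKLT} proved a conjecture of Frankl~\cite{Frankl21} by showing that $s+1$ copies of $\binom{[n-1]}k$ are optimal when $n=sk+\ell$, $1\le\ell\le k$ and $s\ge4\ell$. They also treated $q=(s+1)k-1$ for $n$ sufficiently large in terms of $k$ and $s$.

Our main theorem applies to every $k$, $s$ and $q$.

\begin{theorem}\label{thm:main}
The following hold, where the $b_i$ range over non-negative integers.
\begin{itemize}
\item[\rm(i)] If $n\ge q+s$ or $n\ge(s+2)k$, then
\[
M(n,k,s,q)=1+\max_{b_1+\dots+b_s=q-k}\ \sum_{i=1}^s\sum_{j=0}^{b_i}\binom kj\binom{n-k}{j}.
\]
That is, some collection $\{[k]\},\B(k,b_1),\ldots,\B(k,b_s)$ is optimal.
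\item[\rm(ii)] If $n\ge 2q-k$, then for every $s$,
\[
M(n,k,s,q)=\max\Big\{\sum_{i=0}^s|\B(m,b_i)|:\ m\ge k,\ m+b_0+\dots+b_s=q\Big\}.
\]
\end{itemize}
\end{theorem}

The condition $n\ge q+s$ reads $t\ge r-1$ in the language of intersections. It always holds for $s=1$, where we recover the theorem of Wang and Zhang for equal uniformities. It is also best possible for the formula in (i). Indeed, for $q=k+1$ the formula equals $s+1+k(n-k)$. On the other hand, $s+1$ copies of $\binom{[k+1]}k$ have total size $s+1+k(s+1)$, which is larger whenever $n<q+s$.

Taking $q=(s+1)k-1$ in (i) gives a Hilton--Milner theorem for rainbow matchings. The bound was obtained in~\cite{CKLT} for large $n$. We obtain it almost as soon as $[n]$ has room for $s+1$ disjoint $k$-sets.

\begin{corollary}\label{cor:matching}
Let $n\ge(s+1)k+\min\{s-1,k\}$. If $\F_0,\ldots,\F_s\subset\binom{[n]}k$ are non-empty and there are no pairwise disjoint sets $A_0\in\F_0,\ldots,A_s\in\F_s$, then
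\[
\sum_{i=0}^s|\F_i|\le 1+s\binom nk-\binom{n-k}{k}.
\]
\end{corollary}

When $n$ is close to $q$ and $s$ is large, the symmetric construction of Frankl's conjecture takes over. Our second theorem locates this change.

\begin{theorem}\label{thm:clique}
If $n\le q+\frac{q+1}{k}-1$, then
\[
M(n,k,s,q)\le\max\Big\{(s+1)\binom qk,\ \Big\lfloor\frac qk\Big\rfloor\binom nk\Big\}.
\]
\end{theorem}

Put $\rho=\binom nk/\binom qk$. In the range of Theorem~\ref{thm:clique} we have $\rho\le(1+\frac{k}{q-k+1})^{n-q}<e$. By the theorem, the largest possible arithmetic mean is exactly $\binom qk$ when $s+1\ge\lfloor q/k\rfloor\rho$. This fails when $s+1\le(\lfloor q/k\rfloor-1)\rho$, since Example~\ref{ex:balls} allows $\lfloor q/k\rfloor-1$ of the families to equal $\binom{[n]}k$. At most three values of $s$ lie in between.

These results do not determine $M(n,k,s,q)$ for all parameters, and we describe what is left in Section~\ref{sec:conc}. They also do not imply the Erd\H{o}s matching conjecture, which concerns equal families. That conjecture was recently proved for fixed $k$ and large $s$ by Chi, Sun and Wang~\cite{CSW}, following work of Cao, Liu and Zhang~\cite{CLZ}.

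Like Katona's circle method~\cite{Katona} and the averaging arguments in~\cite{CKLT,Frankl21}, our proofs start from a random ordering of the ground set. The difference is that the sets to be tested are not fixed in advance. The families take turns, much as in the moving-knife procedure of Dubins and Spanier~\cite{DS}, and each starts where its predecessor stopped. Each family still sees uniformly random sets, by a finite form of optional sampling for exchangeable sequences (compare~\cite{Kallenberg}). Running the procedure simultaneously inside and outside $[k]$ replaces each family by a random ball with the same expected size.

\section{Preliminaries}

We write $K=[k]$ and $N=n-k$. For $j,b\ge0$, let
\[
\cL_j=\Big\{A\in\binom{[n]}k:\ |A\setminus K|=j\Big\},\qquad h(j)=|\cL_j|=\binom kj\binom Nj,\qquad g(b)=\sum_{j=0}^bh(j).
\]
Thus $g(b)=|\B(k,b)|$.

\subsection{Combinatorial lemmas}

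A family $\F\subset\binom{[n]}k$ is \emph{shifted} if $(A\setminus\{y\})\cup\{x\}\in\F$ whenever $A\in\F$, $y\in A$, $x\notin A$ and $x<y$. We call $\F$ \emph{centred} if $K\in\F$ and $(A\setminus\{y\})\cup\{x\}\in\F$ whenever $A\in\F$, $y\in A\setminus K$ and $x\in K\setminus A$. Every non-empty shifted family is centred. The following reduction is standard~\cite{Frankl87}.

\begin{lemma}\label{lem:shift}
The maximum $M(n,k,s,q)$ is attained by shifted families.
\end{lemma}

\begin{proof}
Fix $x<y$. In each family, replace every member $A$ with $y\in A$ and $x\notin A$ by $(A\setminus\{y\})\cup\{x\}$, unless this set is already in that family. The sizes do not change, and repeating such steps eventually gives shifted families.

It remains to check that one step preserves $U(s+1,q)$. Let $A_i\in\F_i$ have images $A_i'$, and suppose that $|\bigcup A_i'|>|\bigcup A_i|$. Then $x\notin\bigcup A_i$ and $\bigcup A_i'=\{x\}\cup\bigcup A_i$. Hence some $A_j$ containing $y$ was replaced, and some other $A_l$ containing $y$ was not. So $(A_l\setminus\{y\})\cup\{x\}\in\F_l$. Using this set in place of $A_l$, we obtain $\bigcup A'_i$ as a union of members of the original families. Its size is therefore at most $q$.
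\end{proof}

Let $z=(z_1,\ldots,z_m)$ be an ordering of an $m$-element set. For integers $u\ge0$ and $0\le c\le m$, define the \emph{window}
\[
z[u,c]=\begin{cases}\{z_{u+1},\ldots,z_{u+c}\}&\text{if }u+c\le m,\\ \{z_{m-c+1},\ldots,z_m\}&\text{otherwise.}\end{cases}
\]
In particular, $z[m,c]$ consists of the last $c$ elements. We write $z|_u$ for the initial segment $(z_1,\ldots,z_{\min\{u,m\}})$.

\begin{lemma}\label{lem:window}
Windows have the following properties.
\begin{itemize}
\item[\rm(i)] If $c\ge1$, then $z[u,c-1]\subset z[u,c]$.
\item[\rm(ii)] The set $z[u,c]$ is determined by $z|_{u+c}$, and it contains every $z_j$ with $u<j\le\min\{u+c,m\}$.
\item[\rm(iii)] If $z$ is uniformly random, then $z[u,c]$ and $z[m,c]$ have the same conditional distribution given $z|_u$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the definition. In (iii), the two sets coincide if $u+c>m$. Otherwise, given $z|_u$, each is a uniformly random $c$-subset of the $m-u$ unexposed elements.
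\end{proof}

\subsection{Technical lemmas}

The first lemma concerns the best choice of radii for balls centred at $K$.

\begin{lemma}\label{lem:radii}
Suppose that $n\ge q+s$ or $n\ge(s+2)k$. Among integer vectors $(b_0,\ldots,b_s)$ with $0\le b_i\le k$ and $\sum b_i\le q-k$, the sum $\sum g(b_i)$ is maximized by a vector with a zero entry.
\end{lemma}

\begin{proof}
Choose a maximizer with $b_0\le b_1\le\dots\le b_s$ and with $b_0$ as small as possible. Suppose that $b_0\ge1$, and put $x=b_0$ and $y=b_1+1$. Then
\[
x+s(y-1)\le q-k\le sk-1,
\]
so $s(k-y+1)\ge x+1$, and in particular $y\le k$. We also have $N\ge x+sy$. This follows from the displayed inequality if $N\ge q-k+s$, and from $x,y\le k$ if $N\ge(s+1)k$. Hence, for $1\le i\le y-x$,
\[
s(k-y+i)\ge x+i\qquad\text{and}\qquad N-y+i\ge x+i+(s-1)y\ge s(x+i).
\]
It follows that
\[
\frac{h(y)}{h(x)}=\prod_{i=1}^{y-x}\frac{(k-y+i)(N-y+i)}{(x+i)^2}\ge1.
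\]
Replacing $(b_0,b_1)$ by $(b_0-1,b_1+1)$ changes the sum by $h(y)-h(x)\ge0$. This contradicts the choice of $b_0$.
\end{proof}

The second lemma concerns the balls $\B(q,c)$. Put $G(c)=|\B(q,c)|$ for $c\ge0$, and $G(-1)=0$.

\begin{lemma}\label{lem:concave}
If $n\le q+\frac{q+1}k-1$, then $G(c)\le(c+1)\binom qk$ for all $-1\le c\le k$.
\end{lemma}

\begin{proof}
Let $t=n-q$, so that $G(c)=\sum_{j=0}^c\binom tj\binom q{k-j}$. For $1\le j\le\min\{t,k\}$, the ratio of the $j$th term to the preceding one is
\[
\frac{(t-j+1)(k-j+1)}{j(q-k+j)}\le\frac{tk}{q-k+1}\le1.
\]
So every term is at most $\binom qk$.
\end{proof}

\section{Proofs of the main theorems}

The heart of the paper is the following coupling. It needs no assumption on $n$ beyond $n>q$.

\begin{theorem}\label{thm:coupling}
Let $\F_0,\ldots,\F_s\subset\binom{[n]}k$ be centred families with the property $U(s+1,q)$. Then there are jointly distributed random integers $b_0,\ldots,b_s$ between $0$ and $\min\{k,N\}$ such that the following hold.
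\begin{itemize}
\item[\rm(a)] For all $i$ and all $0\le b\le\min\{k,N\}$, we have $\PP(b_i\ge b)=|\F_i\cap\cL_b|/|\cL_b|$. Consequently $|\F_i|=\EE\,g(b_i)$.
\item[\rm(b)] In every outcome with $b_0+\dots+b_s>q-k$, at least $n-q$ of the numbers $b_0,\ldots,b_{s-2}$ are smaller than $k$, and moreover $n<(s+2)k$.
\end{itemize}
In particular, if $n\ge q+s$ or $n\ge(s+2)k$, then $b_0+\dots+b_s\le q-k$ in every outcome.
\end{theorem}

\begin{proof}
Let $x=(x_1,\ldots,x_k)$ and $y=(y_1,\ldots,y_N)$ be independent, uniformly random orderings of $K$ and $[n]\setminus K$. We define $b_0,\ldots,b_s$ in turn. Given $b_0,\ldots,b_{i-1}$, put
\[
u_i=\sum_{j<i}(k-b_j),\qquad v_i=\sum_{j<i}\min\{b_j+1,k\},
\]
and for $0\le b\le\min\{k,N\}$ let
\[
A_i(b)=x[u_i,k-b]\cup y[v_i,b]\in\cL_b.
\]
Note that $A_i(0)=K\in\F_i$. Let $b_i$ be the largest $b$ with $A_i(b)\in\F_i$. By Lemma~\ref{lem:window}(i), the set $A_i(b-1)$ arises from $A_i(b)$ by exchanging an element outside $K$ for an element of $K$. Since $\F_i$ is centred,
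\begin{equation}\label{eq:threshold}
A_i(b)\in\F_i\quad\Longleftrightarrow\quad b\le b_i.
\end{equation}
Part (a) follows from \eqref{eq:threshold} and the next claim.

\begin{claim}\label{clm:uniform}
For all $i$ and $b$, the set $A_i(b)$ is uniformly distributed on $\cL_b$.
\end{claim}

\begin{poc}
Fix a possible value $\beta=(\beta_0,\ldots,\beta_{i-1})$ of $(b_0,\ldots,b_{i-1})$, and let $E_\beta$ be the event that this value occurs. The vector $\beta$ fixes the numbers $u_j$ and $v_j$ for all $j\le i$, and we treat them as constants.

By \eqref{eq:threshold}, the event $E_\beta$ says that for every $j<i$ we have $A_j(\beta_j)\in\F_j$ and, unless $\beta_j=\min\{k,N\}$, also $A_j(\beta_j+1)\notin\F_j$. By Lemma~\ref{lem:window}(ii), these sets are determined by $x|_{u_{j+1}}$ and $y|_{v_{j+1}}$. Hence $E_\beta$ is determined by $x|_{u_i}$ and $y|_{v_i}$.

Given these two initial segments, $x$ and $y$ remain independent. So by Lemma~\ref{lem:window}(iii), the set $x[u_i,k-b]\cup y[v_i,b]$ has the same conditional distribution as
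\[
Z=x[k,k-b]\cup y[N,b].
\]
Thus $\PP(E_\beta\text{ and }A_i(b)=A)=\PP(E_\beta\text{ and }Z=A)$ for every $A\in\cL_b$. The definition of $Z$ does not involve $\beta$. Summing over $\beta$ shows that $A_i(b)$ has the same distribution as $Z$, which is uniform on $\cL_b$.
\end{poc}

For (b), fix an outcome with $b_0+\dots+b_s>q-k$. Let $i$ be the first index with $b_0+\dots+b_i>q-k$, and put
\[
b=q-k+1-\sum_{j<i}b_j,
\]
so that $1\le b\le b_i$. Define $C_j=A_j(b_j)$ for $j<i$, $C_i=A_i(b)$, and $C_j=K$ for $j>i$. By \eqref{eq:threshold} we have $C_j\in\F_j$ for all $j$, and by construction
\begin{equation}\label{eq:outside}
\sum_{j=0}^s|C_j\setminus K|=q-k+1.
\end{equation}

\begin{claim}\label{clm:cover}
$K\subset C_0\cup\dots\cup C_s$.
\end{claim}

\begin{poc}
If $i<s$, then $C_s=K$. Suppose that $i=s$. By Lemma~\ref{lem:window}(ii), the union contains the first $\min\{k,u_s+k-b\}$ elements of $x$. Since $q+1\le(s+1)k$, we have $u_s+k-b=(s+1)k-(q-k+1)\ge k$.
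\end{poc}

The union of the $C_j$ has at most $q$ elements. By \eqref{eq:outside} and Claim~\ref{clm:cover}, the sets $C_0\setminus K,\ldots,C_i\setminus K$ are therefore not pairwise disjoint. In particular $i\ge1$.

Let $p=v_{i-1}+b_{i-1}$, and suppose that $p+b\le N$. Then the windows $y[v_j,b_j]$ with $j<i$ are pairwise disjoint and lie among the first $p$ positions of $y$. The window $y[v_i,b]$ starts after position $\min\{v_i,N-b\}\ge p$, so it is disjoint from all of them. This is a contradiction, and so $p+b>N$.

Let $f$ be the number of indices $j\le i-2$ with $b_j<k$. Then $p+b=q-k+1+f$, which gives $f\ge n-q$. Also $p+b\le(i+1)k\le(s+1)k$, which gives $n<(s+2)k$. This proves (b). The last assertion follows because there are only $s-1$ numbers $b_0,\ldots,b_{s-2}$.
\end{proof}

The coupling keeps track of each layer of each family, so it also handles arbitrary weights. We need the following non-uniform consequence.

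\begin{corollary}\label{cor:nonuniform}
Let $r\ge1$ and $Q\ge0$, and let $T$ be a set with $|T|\ge Q+r-1$. Let $\D_1,\ldots,\D_r\subset2^T$ be non-empty, with $|D_1\cup\dots\cup D_r|\le Q$ for all $D_i\in\D_i$. Then for any non-negative weights $w_i(j)$, there are integers $b_i\ge0$ with $b_1+\dots+b_r=Q$ and
\[
\sum_{i=1}^r\sum_{D\in\D_i}w_i(|D|)\le\sum_{i=1}^r\sum_{j=0}^{b_i}w_i(j)\binom{|T|}{j}.
\]
\end{corollary}

\begin{proof}
The case $r=1$ is clear, so let $r\ge2$. We may assume that each $\D_i$ is closed under taking subsets. Put $k=|T|$, $n=2k$ and $q=k+Q$, and identify $T$ with $[n]\setminus[k]$. Then $q<n\le rk$ and $n\ge q+r-1$.

The families $\{A\in\binom{[n]}k:A\cap T\in\D_i\}$ are centred and have the property $U(r,q)$. Theorem~\ref{thm:coupling} gives random integers $b_i\ge0$ with $\sum b_i\le Q$ such that $\D_i$ has exactly $\PP(b_i\ge j)\binom{|T|}j$ members of size $j$. So the left-hand side is the expectation of the right-hand side. Choose an outcome in which the right-hand side is at least its expectation, and increase $b_1$ until $\sum b_i=Q$.
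\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds come from Example~\ref{ex:balls}. For the upper bounds, let $\F_0,\ldots,\F_s$ be shifted families attaining the maximum, as provided by Lemma~\ref{lem:shift}.

(i) By Theorem~\ref{thm:coupling}, we have $\sum|\F_i|=\EE\sum g(b_i)$, where $\sum b_i\le q-k$ in every outcome. The result follows from Lemma~\ref{lem:radii}, since $g(0)=1$ and $g$ is non-decreasing.

(ii) By (i) we may assume that $s>n-q\ge q-k$. Let $\sigma_i\ge k$ be the largest element that lies in a member of $\F_i$, and relabel so that $\sigma_0\le\dots\le\sigma_s$.

\begin{claim}\label{clm:core}
There are $j\in\{0,\ldots,s\}$ and $m\ge k$ with $m+s-j\le q$ such that $\F_0,\ldots,\F_j\subset\binom{[m]}k$ and $[m]=A_0\cup\dots\cup A_j$ for some $A_i\in\F_i$.
\end{claim}

\begin{poc}
Put $m_0=k$ and $m_i=\min\{m_{i-1}+1,\sigma_i\}$ for $1\le i\le s$. Since $m_{i-1}\le\sigma_{i-1}\le\sigma_i$, each difference $m_i-m_{i-1}$ is $0$ or $1$. By shiftedness, $A_i=[k-1]\cup\{m_i\}$ belongs to $\F_i$. We have $A_0\cup\dots\cup A_i=[m_i]$ for every $i$, and so $m_s\le q$.

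As $s>q-k$, there is an index $j\ge1$ with $m_j=m_{j-1}$. Take the last such index and let $m=m_j$. Then $\sigma_j=m$, so $\F_0,\ldots,\F_j\subset\binom{[m]}k$. Finally, $m+s-j=m_s\le q$.
\end{poc}

If $j=s$, then every family is contained in $\B(q,0)$ and we are done. Otherwise let $T=[n]\setminus[m]$ and $Q=q-m$, and put $\D_i=\{A\cap T:A\in\F_i\}$ for $i>j$. The first $j+1$ families can cover $[m]$, so any union of one member from each $\D_i$ has at most $Q$ elements. The number of these families satisfies
\[
s-j\le q-m\le q-k\le n-q=|T|-Q.
\]
Each $D\in\D_i$ comes from at most $\binom m{k-|D|}$ members of $\F_i$. Corollary~\ref{cor:nonuniform}, applied with these weights, gives $b_{j+1},\ldots,b_s\ge0$ with sum $q-m$ such that $\sum_{i>j}|\F_i|\le\sum_{i>j}|\B(m,b_i)|$. Setting $b_0=\dots=b_j=0$ completes the proof.
\end{proof}

For Theorem~\ref{thm:clique} we run a similar procedure on $[q]$, with a stopping rule adapted to the family $\binom{[q]}k$.

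\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $\F_0,\ldots,\F_s$ be shifted families attaining the maximum. Call a set $E\subset[q]$ a \emph{trace} of $\F_i$ if $E=A\cap[q]$ for some $A\in\F_i$. Call it \emph{dead} for $\F_i$ if it is contained in no member of $\F_i$. Every $k$-subset of $[q]$ is either a trace or dead, no set is both, and the empty set is not dead.

Let $z$ be a uniformly random ordering of $[q]$. We define $\ell_0,\ldots,\ell_s\in\{0,\ldots,k\}$ in turn. Put $v_i=\sum_{j<i}\ell_j$, and let $\ell_i$ be the least $\ell$ such that $z[v_i,\ell]$ is a trace of $\F_i$ or is dead for $\F_i$. In the first case we say that $i$ \emph{succeeds}, and put $c_i=k-\ell_i$. In the second case we say that $i$ \emph{fails}, and put $c_i=-1$.

\begin{claim}\label{clm:size}
$|\F_i|\le\EE\,G(c_i)$ for every $i$.
\end{claim}

\begin{poc}
By Lemma~\ref{lem:window}(ii), each event $(\ell_0,\ldots,\ell_{i-1})=(\lambda_0,\ldots,\lambda_{i-1})$ is determined by $z|_{\lambda_0+\dots+\lambda_{i-1}}$. As in Claim~\ref{clm:uniform}, it follows from Lemma~\ref{lem:window}(iii) that $z[v_i,\ell]$ is a uniformly random $\ell$-subset of $[q]$ for each $\ell\le k$.

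If $z[v_i,k-j]$ is a trace, then none of its subsets is dead, and so $c_i\ge j$. Hence $\F_i$ has at most $\PP(c_i\ge j)\binom q{k-j}$ traces of size $k-j$. Each of them comes from at most $\binom{n-q}j$ members. Summing over $0\le j\le k$ proves the claim.
\end{poc}

Now fix an outcome. Let $S$ be the set of indices that succeed, let $f$ be the number that fail, and put $L=\sum_{i=0}^s\ell_i$.

\begin{claim}\label{clm:budget}
$\sum_{i\in S}c_i\le f+\max\{q-L,0\}$.
\end{claim}

\begin{poc}
For $i\in S$, choose $A_i\in\F_i$ with $A_i\cap[q]=z[v_i,\ell_i]$. This set has $c_i$ elements outside $[q]$. For $i\notin S$, choose $A_i\in\F_i$ containing $z[v_i,\ell_i-1]$. By Lemma~\ref{lem:window}(ii), the windows $z[v_i,\ell_i]$ cover the first $\min\{L,q\}$ elements of $z$. So the number $d$ of elements of $[q]$ lying in no $A_i$ is at most $f+\max\{q-L,0\}$.

Suppose that $\sum_{i\in S}c_i>d$. Counted with multiplicity, the sets $A_i$ then have more than $d$ elements outside $[q]$. Replace $d$ of these by the $d$ uncovered elements of $[q]$. By shiftedness, the new sets belong to their respective families. Their union contains $[q]$ and at least one further element, which contradicts $U(s+1,q)$.
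\end{poc}

We distinguish two cases.

\textbf{Case 1: $L\ge q$.} By Claim~\ref{clm:budget}, we have $\sum_{i=0}^sc_i=\sum_{i\in S}c_i-f\le0$. Lemma~\ref{lem:concave} then gives $\sum G(c_i)\le(s+1)\binom qk$.

\textbf{Case 2: $L<q$.} Since $\ell_i\ge1$ whenever $i$ fails, Claim~\ref{clm:budget} gives
\[
k|S|=\sum_{i\in S}(c_i+\ell_i)\le\sum_{i\in S}c_i+L-f\le q.
\]
Hence $\sum G(c_i)\le|S|\binom nk\le\lfloor q/k\rfloor\binom nk$.

Thus $\sum G(c_i)$ satisfies the required bound in every outcome, and Claim~\ref{clm:size} finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} leaves open the parameters with $n-q<\min\{s,q-k\}$ and $n<(s+2)k$. Theorem~\ref{thm:clique} settles some of them. It does not contain the main theorem of~\cite{CKLT}, which for $k\nmid n$ concerns one of the at most three undecided values of $s$. We have also not classified the cases of equality.

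\begin{question}
Is $M(n,k,s,q)$ always attained by one of the collections in Example~\ref{ex:balls}?
\end{question}

Part (b) of Theorem~\ref{thm:coupling} gives a positive answer in a further range, where the optimal radii are explicit.

\begin{proposition}\label{prop:explicit}
Write $q=ak+\ell$ with $0\le\ell<k$. Suppose that $n\ge k^2+2k-1$ and $(n-q)(1-k^2/n)\ge s+2-a$. Then
\[
M(n,k,s,q)=(a-1)\binom nk+g(\ell)+s+1-a.
\]
\end{proposition}

\begin{proof}
The right-hand side is attained by balls centred at $K$, with $a-1$ radii equal to $k$, one equal to $\ell$ and the rest equal to $0$. For the upper bound, apply Lemma~\ref{lem:shift} and consider an outcome in Theorem~\ref{thm:coupling}.

For $1\le j\le k$ we have $h(j)/h(j-1)\ge(N-k+1)/k^2\ge1$, so $g$ is convex on $\{0,\ldots,k\}$. Hence $\sum g(b_i)$ is at most the stated value whenever $\sum b_i\le q-k$.

In any other outcome, at least $n-q$ radii are smaller than $k$. Each of the corresponding balls misses at least $\binom{n-k}k\ge(1-k^2/n)\binom nk$ sets. So $\sum g(b_i)\le(a-1)\binom nk$.
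\end{proof}

For instance, when $s\ge3k$ this extends Corollary~\ref{cor:matching} to all $n\ge(s+1)k+2$.

Finally, stopping a random ordering also gives information about a single family. Frankl~\cite{Frankl76} proved that if $n\le rk$ and no $r$ members of $\F\subset\binom{[n]}k$ cover $[n]$, then $|\F|\le\binom{n-1}k$. The next proposition extends this: if $n\le(r-t+1)k$ and any $r$ members leave at least $t$ elements uncovered, then $|\F|\le\binom{n-t}k$. This agrees with the conjecture of Frankl and Kupavskii~\cite{FK21} for equal families. We use the convention that $\binom xk=0$ for integers $x<k$.

\begin{proposition}\label{prop:single}
Let $n\ge k$ and $t\ge1$. If $\F\subset\binom{[n]}k$ and $|\F|>\binom{n-t}k$, then there are at most $\lceil n/k\rceil+t-1$ members of $\F$ whose union misses fewer than $t$ elements of $[n]$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n-t<k$, then any one member suffices. Otherwise put $\ell=\min\{k,n-k\}\ge1$, and let $z$ be a uniformly random ordering of $[n]$. Let $J$ be the least $j\le\ell$ such that $\{z_1,\ldots,z_j\}$ lies in no member of $\F$, with $J=\infty$ if there is none. Let $R$ be obtained from $[n]$ by deleting the first $\min\{J,\ell\}$ elements of $z$, and let $\delta$ be the density of $\F$ in $\binom Rk$. Given the deleted initial segment, the last $k$ elements of $z$ form a uniformly random $k$-subset of $R$. Hence $\EE\delta=|\F|/\binom nk$.

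Define
\[
\psi(j)=\binom{n-j-t+1}{k}\Big/\binom{n-j}{k}\quad(1\le j\le\ell),\qquad \psi(\infty)=\binom{n-\ell-t}{k}\Big/\binom{n-\ell}{k}.
\]
This function is non-increasing. For the family $\binom{[n-t]}k$ in place of $\F$, we would have $\delta=\psi(J)$ and $\PP(J>j)=\binom{n-t}j/\binom nj$ for $j\le\ell$. By the Kruskal--Katona theorem~\cite{Katona68,Kruskal}, at least $\binom{n-t}j$ sets of size $j$ lie in members of $\F$. So each probability $\PP(J>j)$ is at least as large for $\F$, and therefore $\EE\psi(J)\le\binom{n-t}k/\binom nk<\EE\delta$.

Fix an outcome with $\delta>\psi(J)$. If $J=\infty$, cover $z_1,\ldots,z_\ell$ by one member and apply induction to $R$ with the same $t$; here $\lceil|R|/k\rceil=\lceil n/k\rceil-1$. If $J\le\ell$, then $t\ge2$ because $\psi(J)<1$. In that case cover $z_1,\ldots,z_{J-1}$ by one member, give up $z_J$, and apply induction to $R$ with $t-1$ in place of $t$.
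\end{proof}

\end{document}
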